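\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Mod $p$ distinguished Siegel modular forms\\ are theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
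\maketitle

\noindent
{\bf Mathematics subject classification}: Primary 11F33 $\cdot$ Secondary 11F27, 11F46\\
{\bf Key words}: Siegel modular forms, Congruences, Theta series, Square classes, Theta operator, Filtration.

\begin{abstract}
Let $p$ be an odd prime. Suppose that the Fourier coefficients of a Siegel modular form of degree $n$ and weight $k$ on $\Gamma_0^{(n)}(N)$, $p\nmid N$, vanish mod $p$ outside finitely many square classes of determinants. We prove that the form is congruent to a linear combination of explicit theta series of rank at most $n$. For $p\le n+1$ the congruence is proved for the coefficients of rank $n$. No bound on $k$ is assumed. If $n\equiv 2k$ mod $2$, we show that for every other form almost all primes exactly divide the determinant attached to some nonzero coefficient. We also give a sharp lower bound for the weights in the mod $p$ kernel of the theta operators.
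\end{abstract}

\section{Introduction}
Over the complex numbers, a modular form with very few Fourier coefficients is a theta series. Vign\'eras \cite{Vi} proved this for forms of half-integral weight supported on finitely many square classes. In higher degree there are Freitag's theory of singular forms \cite{Fr} and the theorem of Li \cite{Li} on distinguished cusp forms, whose coefficients belong to a single rational class of quadratic forms.

Modulo $p$ there are many more such forms, and they occur in arbitrarily large weights. B\"ocherer, Kikuta and Takemori \cite{BKT} studied the kernel of the theta operators $\Theta^{[j+1]}$, that is, the forms supported on matrices of rank at most $j$ mod $p$. They obtained relations between $p$ and the weight when the weight is small. B\"ocherer, Kodama and Nagaoka \cite{BKN} explained the classical examples, such as Igusa's form $X_{35}$ mod $23$, by theta series of rank $n$ and level $p$. These examples have a property much stronger than lying in the kernel: all their nonzero determinants lie in one square class. One would like to know whether this property always comes from theta series.

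Two special cases have been studied. In degree one the problem arises in the nonvanishing mod $p$ of class numbers and central $L$-values \cite{OS,Br,BO}. Classifications for particular levels and restricted weights were given by Ahlgren, Choi and Rouse \cite{ACR} and by Dicks \cite{Di}. For mod $p$ singular forms, B\"ocherer and Kikuta \cite{BK} conjectured a description by theta series, and proved it when the degree is at least twice the $p$-rank and $p$ is not small. For general Siegel forms, B\"ocherer and Das \cite{BD} obtained nonvanishing results modulo sufficiently large primes.

In this paper we settle the question for $\Gamma_0^{(n)}(N)$ in every degree, for any character and any integral or half-integral weight (Theorem \ref{Main1}). The main case is that of nonsingular forms of degree $n\ge2$, where we obtain a mod $p$ analogue of Li's theorem with explicit levels. Theorem \ref{Main2} treats the remaining forms, and Theorem \ref{Main3} bounds the weights in the kernel of $\Theta^{[j+1]}$. Examples are given in Section \ref{Ex}.

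As in \cite{BKT,BD}, we pass to one variable through Fourier--Jacobi coefficients. As in \cite{Fr,BK}, we subtract theta series one at a time. The difficulty is to make this process stop, since the theta series need not have level prime to $p$. We isolate conditions on Fourier--Jacobi coefficients which survive the subtraction, and show that they bound the level of a suitably extremal matrix at every prime, including $p$.

\section{Preliminaries}
\subsection{Siegel modular forms and congruences}
Throughout, $p$ is an odd prime, $\OO\subset\overline{\Q}\subset\mathbb C$ is a valuation ring above $p$, and $\F$ is its residue field. ``Mod $p$'' refers to reduction to $\F$. We fix a positive $k\in\frac12\Z$, a positive integer $N$ prime to $p$, and a Dirichlet character $\chi$ mod $N$. If $k\notin\Z$, we assume $4\mid N$ and use the automorphy factor of $\theta^{(n)}(Z)=\sum_{x\in\Z^n}e^{2\pi i\,{}^t\!xZx}$, as in \cite{AZ}. We put $\vartheta=\theta^{(1)}$.

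Let $\Lambda_n$ be the set of half-integral symmetric matrices of size $n$, and $\Lambda_n^+$ the subset of positive definite ones. We write $T[X]={}^t\!XTX$ and $q^T=e^{2\pi i\,{\rm tr}(TZ)}$. The module $M_k(\Gamma_0^{(n)}(N),\chi)_\OO$ consists of the modular forms $F=\sum_T a_F(T)q^T$ with coefficients in $\OO$. They satisfy
\begin{equation}\label{sign}
a_F(T[U])=\varepsilon(\det U)\,a_F(T)\qquad(U\in\GL_n(\Z)),
\end{equation}
where $\varepsilon$ is the character of $\{\pm1\}$ with $\varepsilon(-1)=\chi(-1)(-1)^k$ for $k\in\Z$, and $\varepsilon(-1)=\chi(-1)$ otherwise.

Let $\supp F$ be the set of $T$ with $a_F(T)\not\equiv0$ mod $p$, and put $\supp^+F=\supp F\cap\Lambda_n^+$. The largest rank in $\supp F$ is the \emph{$p$-rank} of $F$. The form is \emph{mod $p$ singular} if $\supp^+F$ is empty. The operator $\Theta^{[j]}$ multiplies $a_F(T)$ by the matrix of $j\times j$ minors of $T$.

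\begin{Def}
We call $F$ \emph{mod $p$ distinguished} if the numbers $\det T$, $T\in\supp^+F$, lie in finitely many classes of $\Q^\times/\Q^{\times2}$.
\end{Def}

\subsection{Theta series}
We identify $S\in\Lambda_r^+$ with the even lattice $L=\Z^r$ with $Q(x)=S[x]$ and $(x,y)=Q(x+y)-Q(x)-Q(y)$. Its dual is $L^*$, and its level is the least $m\ge1$ with $mQ(L^*)\subset\Z$. Let $\chi_S$ be the Kronecker character of $\Q(\sqrt{(-1)^{r/2}\det2S})$ for even $r$, and of $\Q(\sqrt{2\det2S})$ for odd $r$.

For $r\equiv2k$ mod $2$ define $\psi_S:\widehat\Z^\times\to\F^\times$ by
\[
\psi_S(u)=\chi(u)\,\chi_S(u)\,(\delta(u)u_p)^{k-r/2},\qquad
\delta=\begin{cases}1&(k\in\Z),\\ \chi_{-4}&(k\notin\Z).\end{cases}
\]
Both characters depend only on $V=L\otimes\Q$, and we also write $\chi_V$, $\psi_V$. We regard $\psi_S$ as a primitive Dirichlet character with values in $\F$. Thus the trivial character is $1$ on all integers, including $0$. We use the following notation.
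\begin{itemize}
\item $N_S$ and $c_S$ are the prime-to-$p$ parts of the level of $S$ and of the conductor of $\psi_S$.
\item $u\mapsto u^{\nu_S}$, with $0\le\nu_S\le p-2$, is the $p$-component of $\psi_S$.
\item $p^{a_1}\le\dots\le p^{a_r}$ are the elementary divisors of $2S$ over $\Z_p$.
\end{itemize}
Put
\[
w(\nu)=\frac12+\nu+(p-1)\Big\lfloor\frac\nu2\Big\rfloor,\qquad
w(S)=\frac{p^{a_1}+\dots+p^{a_{r-1}}}2+p^{a_r}w(\nu_S).
\]
The $p$-component of $\chi_S$ is $u^{(a_1+\dots+a_r)(p-1)/2}$, and $(p^a-1)/2\equiv a(p-1)/2$ mod $p-1$. Hence
\begin{equation}\label{wcong}
w(S)\equiv k \bmod{p-1}.
\end{equation}
We allow the empty matrix, for which $N_S=1$, $\chi_S=1$ and $w(S)=0$.

\begin{Def}
A matrix $S\in\Lambda_r^+$ is \emph{admissible} if $r\equiv2k$ mod $2$, $\psi_S(\det U)=1$ for all $U\in\Aut(S)$, and
\[
N_S\,c_S^2\mid N,\qquad w(S)\le k.
\]
\end{Def}
Admissible matrices have bounded level and rank, so they form finitely many classes. Our theta series are
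\[
\theta_S^{(n)}=\sum_{X\in\Z^{(r,n)}}q^{S[X]},\qquad
\theta_{S,\psi}=\sum_{X\in\Z^{(n,n)}}\psi_S(\det X)\,q^{S[X]}\quad(r=n).
\]

\subsection{Elliptic modular forms mod $p$}
Let $\Mp$ be the metaplectic double cover of $\SL_2(\A_f)$, and $\Mp_\ell$ the inverse image of $\SL_2(\Q_\ell)$. The groups $\Mp_\ell$ commute with each other. The upper and lower unipotent matrices $n(b)$, $n^-(c)$ lift canonically. For odd $\ell$, the lifts of $n(\Z_\ell)$ and $n^-(\Z_\ell)$ generate a group $\Gamma_\ell\cong\SL_2(\Z_\ell)$.

The slash operators extend to a smooth right action of $\Mp$ on the elliptic modular forms of weight $\kappa\in\frac12\Z$ of all levels. It is \emph{genuine} if $\kappa\notin\Z$, meaning that the kernel of the covering acts by the sign character. The element $n(b)$ multiplies $q^\xi$ by ${\bf e}(b\xi)$, where ${\bf e}$ is the standard character of $\A_f/\widehat\Z=\Q/\Z$. For these facts and the Weil representation, see \cite{Ge,Sh}.

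Let $H\subset\Mp$ be the inverse image of
\[
\SL_2(\A_f^p)\times\{\diag(d_p^{-1},d_p)\mid d_p\in\Z_p^\times\}.
\]
We use the $q$-expansion principle \cite[VII, 3.12]{DR}, whose combination with twisting follows Radu \cite{Ra}. It says that if $f$ has integral weight, level $Mp^m$ with $p\nmid M$, and coefficients in $\OO$, then $f|\gamma$ has coefficients in $\OO$ for $\gamma\in\Gamma_0(p^m)$. It extends to half-integral weight by considering $f\vartheta$, since $\vartheta|\gamma$ is integral with unit leading coefficient. Now $H$ is generated by $n(\A_f^p)$ and its elements above $\SL_2(\widehat\Z)$. So it acts on the space $M_\kappa$ of reductions of $\OO$-integral forms of weight $\kappa$. Here \emph{all} levels are allowed, also those divisible by $p$.

There is an Eisenstein series $E\equiv1$ of weight $1$ and level $p$ whose character reduces to $d\mapsto d^{-1}$. Hence $M_\kappa\subset M_{\kappa+1}$. For $\kappa_0\in\frac12\Z$ we put
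\[
M(\kappa_0)=\bigcup_{\kappa\in\kappa_0+\Z}M_\kappa,
\]
and let $g\in H$ act on the subspace $M_\kappa$ by $d_p^{\kappa-\kappa_0}$ times the slash operator. This is compatible with the inclusions. The space $M(\kappa_0)$ and the action away from $p$ depend only on $\kappa_0$ mod $\Z$.

The \emph{exponents} of $h=\sum a_h(\xi)q^\xi$ are the $\xi$ with $a_h(\xi)\ne0$. For a locally constant function $\alpha$ on $\Q_\ell$, or on a finite product of such fields, the \emph{twist} of $h$ is $[\alpha]h=\sum\alpha(\xi)a_h(\xi)q^\xi$. For $\ell\neq p$ it is a linear combination of translates $h|n(b)$, $b\in\Q_\ell$. So it is defined on every smooth representation of $\Mp_\ell$ over $\F$, and it commutes with the action at other primes. Twists at $p$ preserve $M(\kappa_0)$, by the same formula in characteristic zero. In particular the twist $P_e$ by the characteristic function of $p^e\Z_p^\times$ is defined, and it commutes with $H$.

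\begin{Lem}\label{genuine}
A vector in a smooth genuine representation of $\Mp_\ell$ over $\F$ is zero if it is fixed by $n(\Q_\ell)$, or if $\ell$ is odd and it is fixed by $\Gamma_\ell$ and $n(\ell^{-1}\Z_\ell)$. In particular $M(\frac12)$ contains no nonzero constant.
\end{Lem}
\begin{proof}
The stabilizer is open, and in both cases it maps onto $\SL_2(\Q_\ell)$. The covering does not split, so the stabilizer contains its kernel.
\end{proof}

Let $V$ be a positive definite rational quadratic space of dimension $r$. Let $\Sch(V)$ be the space of locally constant, compactly supported functions $V\otimes\A_f\to\F$. The Weil representation gives an action of $H$ on it, with the following formulas for $\ell\ne p$ and $u\in\widehat\Z^\times$.
\begin{itemize}
\item $n(b)$, $b\in\Q_\ell$, multiplies $f$ by ${\bf e}(bQ)$.
\item $n^-(c)$, $c\in\Q_\ell$, multiplies the $\ell$-adic Fourier transform of $f$ by ${\bf e}(-cQ)$.
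\item A lift $g$ of $\diag(u^{-1},u)$ sends $f(x)$ to $\chi_V(u)f(ux)$ for even $r$, and to $\chi_V(u)v(g)^rf(ux)$ for odd $r$.
\end{itemize}
Here $v$ is the theta multiplier, so that $\vartheta|g=v(g)\vartheta$ and $v^2=\chi_{-4}$. The theta map $f\mapsto\sum_{x\in V}f(x)q^{Q(x)}\in M(\frac r2)$ is $H$-equivariant, and so is the identification $\Sch(V\perp V')=\Sch(V)\otimes\Sch(V')$.

\subsection{Filtrations}
For $\kappa\in\Z$, let $\K_\kappa$ be the space of those $h\in M(0)$ which are the $q$-expansion of a section of $\underline\omega^\kappa$ on the open modular curve $Y(M)_\F$, for some $M$ prime to $p$. For $\kappa\notin\Z$, let $\K_\kappa$ consist of the $h\in M(\frac12)$ with $h\vartheta\in\K_{\kappa+1/2}$. The Hasse invariant gives $\K_\kappa\subset\K_{\kappa+p-1}$. The \emph{filtration} $\omega(h)$ of $h\neq0$ is the least $\kappa$ with $h\in\K_\kappa$. We write $\Theta=q\,d/dq$ and
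\[
\vartheta_{u,b}=\sum_{x\in b+\Z}q^{ux^2}\qquad(0<u\in\Z_{(p)}^\times,\ b\in\Z_{(p)}).
\]

\begin{Prop}\label{filt}
(1) For $h\in M(\kappa)$, we have $h\in\K_\kappa$ if and only if $h\vartheta_{u,b}\in\K_{\kappa+1/2}$. Moreover $\K_\kappa\K_{\kappa'}\subset\K_{\kappa+\kappa'}$, and twists at primes $\ell\ne p$ preserve $\K_\kappa$.

(2) If $0\ne h\in\K_\kappa$, then $\omega(h)\equiv\kappa$ mod $p-1$ and $\omega(h)\ge0$, with equality only for constants.

(3) If all exponents of such an $h$ lie in $p\Z_{(p)}$, then $h=g^p$ with $\omega(h)=p\,\omega(g)$.

(4) If $p\nmid2\omega(h)$, then $\omega(\Theta h)=\omega(h)+p+1$.

(5) Let $0\le\nu\le p-2$, $a\ge0$ and $0<u\in\Z_{(p)}^\times$. Let $\alpha$ be locally constant with compact support on $\A_f^p$. Then $\sum_{x\in\Z_{(p)}}\alpha(x)x^\nu q^{p^aux^2}$ is zero or has filtration $p^aw(\nu)$.
\end{Prop}
\begin{proof}
By the Jacobi triple product, $\vartheta_{u,b}$ has no zero on the upper half plane, and its inverse has $p$-integral coefficients. The same holds for its translates by $\Z_{(p)}$. A product of two such series therefore gives a nowhere vanishing section of $\underline\omega$ on some $Y(M)_\F$. This proves (1).

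Let $\kappa\in\Z$ and $h\in\K_\kappa$. For large $i$, $h\Delta^i$ lifts to a holomorphic form of level prime to $p$. Its expansions at the cusps reduce to $(h|g)\Delta^i$ with $g\in H$. Hence $h$ is holomorphic at all cusps, and (2)--(4) are results of Katz \cite{Ka1,Ka2}. For $\kappa\notin\Z$, apply them to $h\vartheta^p$, and to $h^2$ for the inequality in (2). In (3), note that $g$ lies in $M(\kappa)$, since it arises from $h$ by $\tau\mapsto\tau/p$ and a Galois conjugation.

In (5) we may assume $a=0$, by (3). For $\nu=0,1$ we have a classical theta series of weight $\nu+\frac12<p-1$, so (2) applies. Up to a unit, $\Theta$ raises $\nu$ by $2$, and $w(\nu+2)=w(\nu)+p+1$. Modulo $p$, the number $2w(\nu)$ is $\nu+1$ for even $\nu$ and $\nu+2$ for odd $\nu$. This is nonzero for $\nu\le p-4$, so (4) gives the claim by induction.
\end{proof}

\section{Main results and their proofs}
\subsection{Main results}
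In the following statements $F\in M_k(\Gamma_0^{(n)}(N),\chi)_\OO$, and $S$ runs over representatives of the classes of admissible matrices.

\begin{Thm}\label{Main1}
(1) The form $F$ is mod $p$ distinguished if and only if there are $b_S\in\F$ such that, for all $T\in\Lambda_n^+$,
\[
a_F(T)\equiv\sum_{{\rm rank}\,S=n}b_S\sum_{\substack{X\in\Aut(S)\backslash\Z^{(n,n)}\\S[X]=T}}\psi_S(\det X)\bmod p.
\]

(2) Let $F$ be mod $p$ distinguished of $p$-rank $r_0$, and assume $p>r_0+1$. Then there are $b'_S\in\F$ such that
\[
F\equiv\sum_{{\rm rank}\,S=n}b'_S\,\theta_{S,\psi}+\sum_{\substack{{\rm rank}\,S<n\\\psi_S=1}}b'_S\,\theta_S^{(n)}\bmod p.
\]
\end{Thm}
In particular, if $n\not\equiv2k$ mod $2$, every mod $p$ distinguished form is mod $p$ singular. For the other parity we have a dichotomy.

\begin{Thm}\label{Main2}
Let $n\equiv2k$ mod $2$, and assume that $F$ is not mod $p$ distinguished. Then for all primes $\ell$ outside a set of density zero there is $T\in\supp^+F$ with $\ord_\ell(\det2T)=1$.
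\end{Thm}

The third result needs no hypothesis on square classes.

\begin{Thm}\label{Main3}
Assume that $F$ is not mod $p$ singular, and that $n\equiv2k$ mod $2$ or $F$ is a cusp form. Then there is $T\in\supp^+F$ whose elementary divisors over $\Z_p$ satisfy
\[
p^{a_1}+\dots+p^{a_n}\le2k.
\]
In particular, if $0\le j<n$ and $\Theta^{[j+1]}(F)\equiv0$ mod $p$, then $2k\ge j+(n-j)p$.
\end{Thm}

\begin{Rem}
(1) The bounds $w(S)\le k$ and $\sum p^{a_i}\le2k$ are attained; see Subsection \ref{sharp}. We do not claim that every series in Theorem \ref{Main1} lifts to weight $k$ and level $N$ in characteristic zero.

(2) Theorem \ref{Main1} includes the forms of degree one and the mod $p$ singular forms. For the latter it removes, modulo $p$ and for $p\nmid N$, the hypothesis $n\ge2r_0$ of \cite{BK}.

(3) We do not treat $p=2$, higher powers of $p$, or principal congruence subgroups.
\end{Rem}

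\subsection{Thin forms of degree one}
We call $h\in M(\kappa)$ \emph{thin} if its nonzero exponents lie in finitely many square classes.

\begin{Lem}\label{integral}
A thin element of $M(0)$ is constant.
\end{Lem}
\begin{proof}
After rescaling $\tau$, it is the reduction $h$ of a form of integral weight on some $\Gamma_1(M)$. By Serre \cite[6.4]{Se}, $h|T(\ell)=2h$ for infinitely many primes $\ell$. For these, $a_h(\ell m)=2a_h(m)$ whenever $\ell\nmid m$. So one nonzero exponent produces infinitely many square classes.
\end{proof}

Relations like (2) in the next lemma go back to \cite{Br,BO}. We write $\langle d\rangle$ for the diamond operators, and put
\[
h|U=\sum a_h(\ell^2m)q^m,\qquad h|V=h(\ell^2\tau).
\]

\begin{Lem}\label{hecke}
Let $h$ be the reduction of a form of weight $\lambda+\frac12$ on $\Gamma_1(M)$, where $\lambda\in\Z$ and $4p\mid M$. Let $\ell\nmid M$ be a prime which divides no exponent of $h$ exactly once, and put $s=(\frac{-1}\ell)^\lambda\ell^\lambda$.

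(1) The series $h_\ell=\sum(\frac m\ell)a_h(m)q^m+s\,h|\langle\ell\rangle|V$ is fixed by $\Gamma_\ell$.

(2) If $(\frac m\ell)=\eta\in\{\pm1\}$ for all exponents $m$ prime to $\ell$, then $h|U=\eta s\,h|\langle\ell\rangle$.
\end{Lem}
\begin{proof}
The diamond operators commute with twists at $\ell$, so $g=h|\langle\ell\rangle^{-1}$ satisfies the same hypothesis. Hence
\[
g|U|V=\ell^{-1}\sum_{b\bmod\ell}g|n(b/\ell),
\]
with $n(b/\ell)\in\Mp_\ell$. For $c\in\Z_\ell$, the element $n(b/\ell)n^-(\ell^2c)n(-b/\ell)$ lies above $\SL_2(\Z_\ell)$ and belongs to a pro-$\ell$ group. So it lies in $\Gamma_\ell$. Therefore $g|U|V$ is fixed by $n^-(\ell^2\Z_\ell)$, and $g|U$ is fixed by $n^-(\Z_\ell)$. It is also fixed by $n(\Z_\ell)$, and hence by $\Gamma_\ell$. Shimura's formula \cite[Theorem 1.7]{Sh} reads
\[
g|T(\ell^2)=g|U+s\ell^{-1}h_\ell.
\]
The left side has level $M$, which proves (1).

In (2) we have $h_\ell-\eta h=(s\,h|\langle\ell\rangle-\eta\,h|U)|V$. This is fixed by $\Gamma_\ell$ and $n(\ell^{-2}\Z_\ell)$, so it vanishes by Lemma \ref{genuine}.
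\end{proof}

\begin{Prop}\label{unary}
Let $h\in M(\frac12)$ be thin, with $P_eh=h$ for some $e$. Then $h$ is a finite sum of series $\sum_{x\in\Q}f(x)q^{tx^2}$, where $t>0$ and $f\in\Sch(\Q)$ is even.
\end{Prop}
\begin{proof}
Let $\mathcal T$ be the span of all such series. It is stable under $H$. Let the squarefree integers $t_i$ represent the square classes of the exponents of $h$. Choose a finite set $\Sigma\ni2$ of primes different from $p$ with two properties. First, $\Sigma\cup\{p\}$ contains the prime divisors of the $t_i$ and of the level of a lift of $h$. Second, the $t_i$ remain distinct modulo squares in $\Q_\Sigma^\times=\prod_{\ell\in\Sigma}\Q_\ell^\times$. Let $\pi$ be the module generated by $h$ under the $\Mp_\ell$, $\ell\in\Sigma$.

Suppose that $\xi\neq0$ lies in none of the classes $t_i$. There are primes $\ell_i\notin\Sigma\cup\{p\}$ at which $\xi/t_i$ is not a square. The twist by a small neighbourhood of $\xi$ at these primes kills $h$, and hence kills $\pi$. Also $P_e$ is the identity on $\pi$. Thus the exponents of all elements of $\pi$ lie in the classes $t_i$ and have $p$-adic order $e$.

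We claim that $[1_\Omega]\pi\subset\mathcal T$ for every compact open $\Omega\subset\Q_\Sigma^\times$. We may assume that valuations and square classes are constant on $\Omega$. Then the exponents of $g\in[1_\Omega]\pi$ have the form $tx^2$, where $t$ is a fixed $(\Sigma\cup\{p\})$-unit and $x$ is a positive integer prime to $\Sigma\cup\{p\}$. After rescaling $\tau$ by a square, $t$ is an integer and $g$ comes from a form of some weight $\lambda+\frac12$ on $\Gamma_1(M)$, where $M$ has exactly the prime divisors $\Sigma\cup\{p\}$. Lemma \ref{hecke} (2) applies to all $g|\langle d\rangle$ at all $\ell\nmid M$. It gives
\[
a_g(tx^2)=\Big(\frac tx\Big)\Big(\frac{-1}x\Big)^\lambda x^\lambda\,a_{g|\langle x\rangle}(t)\qquad(x>0,\ (x,M)=1).
\]
The right side is a function of $x$ mod $4tM$. It is even, since $t>0$ and $\langle-1\rangle$ is trivial in half-integral weight. So $g\in\mathcal T$, as claimed.

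Suppose that $\bar\pi=\pi/(\pi\cap\mathcal T)$ is nonzero, and let $\ell\in\Sigma$. By Lemma \ref{genuine}, $n(\Q_\ell)$ acts nontrivially on it. So $[1_{\Omega_\ell}]\bar\pi\ne0$ for some compact open $\Omega_\ell\subset\Q_\ell^\times$. This subspace is a genuine representation of the groups at the other primes of $\Sigma$. Repeating the argument, we find $\Omega$ with $[1_\Omega]\bar\pi\ne0$, contrary to the claim. Hence $h\in\mathcal T$.
\end{proof}

\begin{Prop}\label{density}
If $h\in M(\frac12)$ is not thin, then the primes $\ell$ for which no exponent of $h$ has $\ell$-adic order $1$ form a set of density zero.
\end{Prop}
\begin{proof}
After rescaling, $h$ comes from weight $\lambda+\frac12$ on $\Gamma_1(M)$ with $4p\mid M$. Let $Y$ be the span of the series $h_\ell$ of Lemma \ref{hecke}, for the primes $\ell\nmid M$ in question. An element $y\in Y$ has a lift $\tilde y$ of the same weight on some $\Gamma_1(MM')$ with $(M,M')=1$. Moreover $y$ is fixed by $\Gamma_\ell$ for all $\ell\nmid M$. So the norm of $\tilde y^2$ to $\Gamma_1(M)$ has weight $(2\lambda+1)I$ and reduction $y^{2I}$, where $I=[\Gamma_1(M):\Gamma_1(MM')]$. By Sturm's bound \cite{St}, a nonzero $y$ has an exponent at most $(\lambda+\frac12)[\SL_2(\Z):\Gamma_1(M)]/12$. Hence $D=\dim Y$ is finite.

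Choose exponents $m_1,\dots,m_R$ of $h$ which are independent modulo squares. For large $\ell$, the coefficient of $h_\ell$ at $m_i$ is $(\frac{m_i}\ell)a_h(m_i)$. These vectors lie in a subspace of $\F^R$ of dimension at most $D$, so they are determined by at most $D$ of their coordinates. Thus at most $2^D$ sign patterns $((\frac{m_i}\ell))_i$ occur. Our primes have upper density at most $2^{D-R}$, and $R$ is arbitrary.
\end{proof}

\subsection{Conditions on Fourier--Jacobi coefficients}
Let $G$ be a system of coefficients $a_G(T)\in\F$, indexed by the positive semidefinite $T\in\Lambda_n$ of rank at least $n-1$, which satisfies \eqref{sign}. Then $\supp^+G$ can be viewed as a set of classes of lattices.

Let $T_0\in\Lambda_{n-1}^+$, with lattice $L_0$ and space $V_0$. For $\mu\in L_0^*$ and $\xi\ge0$ with $Q(\mu)+\xi\in\Z$, put
\[
T(\mu,\xi)=\begin{pmatrix}T_0&T_0\mu\\{}^t\!\mu T_0&Q(\mu)+\xi\end{pmatrix},\qquad
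h_\mu=\sum_\xi a_G(T(\mu,\xi))\,q^\xi.
\]
The matrix $T(\mu,\xi)$ has determinant $\xi\det T_0$. It belongs to the basis of $L_0$ followed by a vector $x=\mu+\eta$, where $\eta\perp V_0$ and $Q(\eta)=\xi$. We also write $a_G(L_0,x)$ for its coefficient. The \emph{components} $h_\mu$ depend only on $\mu$ mod $L_0$. We record the Fourier--Jacobi coefficient of index $T_0$ as
\[
\varphi_{T_0}=\sum_{\mu\in L_0^*/L_0}h_\mu\otimes1_{\mu+\widehat L_0},\qquad \widehat L_0=L_0\otimes\widehat\Z.
\]

Let $K_0\subset H$ consist of the elements above the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\widehat\Z)$ with $N\mid c$. Let $\rho$ be its character $\chi(d)$ if $k\in\Z$, and $\chi(d)v^{2k}$ otherwise.

\begin{Def}
The vector space $\CC_n$ consists of the systems $G$ which satisfy the following for every $T_0$.
\begin{itemize}
\item[(C1)] $\varphi_{T_0}$ lies in $M(k-\frac{n-1}2)\otimes\Sch(V_0)$, and $K_0$ acts on it by $\rho$.
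\item[(C2)] $\sum_{\mu\in L_0^*}\beta(\mu)q^{Q(\mu)}h_\mu\in\K_k$ for every $\beta:L_0^*\to\F$ with a period prime to $p$.
\end{itemize}
\end{Def}

Let $V\supset V_0$ be positive definite of dimension $r\equiv2k$ mod $2$, and let $f\in\Sch(V)$. The theta map on $V_0^\perp$ turns $f$ into an element $\varphi_f$ of the tensor product in (C1), with $\varphi_f|g=d_p^{r/2-k}\varphi_{f|g}$. The group $K_0$ is topologically generated by its diagonal elements and the groups $n(\Z_\ell)$, $n^-(N\Z_\ell)$ for $\ell\ne p$. So the formulas for the Weil representation show that $\varphi_f$ satisfies (C1) if
\begin{itemize}
\item[(W1)] $f(ux)=\psi_V(u)f(x)$ for $u\in\widehat\Z^\times$;
\item[(W2)] for each $\ell\ne p$, the form $Q$ is $\ell$-integral on the support of $f$, and $NQ$ is $\ell$-integral on the support of its $\ell$-adic Fourier transform.
\end{itemize}
The converse holds if $r=n-1$, or if $r=n$ and $f$ is even in the coordinate of $V_0^\perp$. Indeed $f\mapsto\varphi_f$ is injective on these $H$-stable spaces.

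For admissible $S$ of rank $n$, let $\theta_S^*$ be the system whose coefficient at $T$ is the sum of $\psi_S(\det X)/|{\rm Stab}(X)|$ over the $\Aut(S)$-orbits of solutions of $S[X]=T$. The stabilizers have order at most $2$, since $X$ has rank at least $n-1$. In these ranks $\theta_{S,\psi}=|\Aut(S)|\,\theta_S^*$.

\begin{Lem}\label{members}
The space $\CC_n$ contains
\begin{itemize}
\item[(1)] the reductions of the forms in $M_k(\Gamma_0^{(n)}(N),\chi)_\OO$;
\item[(2)] $\theta_S^*$, for admissible $S$ of rank $n$;
\item[(3)] $\theta_S^{(n)}$, for admissible $S$ of rank $r\ge n$ with $\psi_S=1$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Condition (C1) is the transformation law under $\Gamma_0(N)$ of the Fourier--Jacobi coefficient, written in its theta decomposition \cite{Zi}. The series in (C2) is the reduction of a linear combination of values of this Jacobi form at rational points with denominator prime to $p$. These values are modular forms of weight $k$ and level prime to $p$.

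(2), (3) The identity $\psi_S(-1)=\varepsilon(-1)$ gives \eqref{sign}. Let $L$ be the lattice of $S$. Then $\varphi_{T_0}$ is a linear combination of elements $\varphi_f$ attached to isometric embeddings $L_0\subset L$, where
\[
f(x)=1_{\widehat L}(x)\,\psi_S((y,x)),\qquad y\in L^*.
\]
In (2), $(y,x)$ is the determinant of the basis of $L_0$ followed by $x$. In (3) we take $y=0$. Condition (W1) is clear. The $\ell$-adic Fourier transform of $f$ is supported on $c_S^{-1}L^*\otimes\Z_\ell$, so $N_Sc_S^2\mid N$ gives (W2).

The contribution of $f$ to (C2) is $\sum_{x\in L}\beta'(x)(y,x)^{\nu_S}q^{Q(x)}$, where $\beta'$ has a period prime to $p$. Use an orthogonal basis of $L\otimes\Z_{(p)}$, and expand $\beta'$ and $(y,x)^{\nu_S}$ in its coordinates. We get a linear combination of products of $r$ series as in Proposition \ref{filt} (5), with parameters $(a_i,\nu_i)$ and $\sum\nu_i=\nu_S$. Such a product lies in $\K_{w'}$, where $w'=\sum p^{a_i}w(\nu_i)$. The function $w(\nu)-\frac12$ is nonnegative and superadditive, so $w'\le w(S)\le k$. Also $w'\equiv w(S)\equiv k$ mod $p-1$. Thus the product lies in $\K_k$.
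\end{proof}

We say that $G$ has \emph{thin components} if all $h_\mu$, for all $T_0$, are thin. This holds for mod $p$ distinguished forms and for the $\theta_S^*$.

\begin{Lem}\label{schwartz}
Let $G\in\CC_n$ have thin components, and let $L=L_0\oplus\Z x_0$ belong to $\supp^+G$. Put $V=L\otimes\Q$, and define $y\in L^*$ by $(y,L_0)=0$ and $(y,x_0)=1$. Then $n\equiv2k$ mod $2$, and there is an $\widehat L_0$-periodic $f\in\Sch(V)$ satisfying (W1) and (W2) such that, for $x\in V$,
\[
f(x)=\begin{cases}a_G(L_0,x)&\text{if $L_0+\Z x$ is even and $(y,x)\in\Z_{(p)}^\times$},\\0&\text{otherwise}.\end{cases}
\]
\end{Lem}
\begin{proof}
Let $T(\mu_0,\xi_0)$ be the matrix of $L$. Then $h_{\mu_0}$ is thin and nonconstant, so Lemma \ref{integral} gives the parity. Put $e=\ord_p\xi_0$. By Proposition \ref{unary}, $P_e\varphi_{T_0}=\sum_t\varphi_{f_t}$, where $t$ runs over distinct square classes and $f_t\in\Sch(V_0\perp\langle t\rangle)$ is even in the last coordinate. The summands lie in independent $H$-stable subspaces, so each satisfies (C1). Take $f=2f_t$ for the class $t$ of $\xi_0$. The formula follows because the vector $x$ has $\xi=(y,x)^2\xi_0$.
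\end{proof}

The \emph{$\ell$-type} of an integral lattice is the nondecreasing sequence of the $\ell$-adic orders of the elementary divisors of its bilinear form. We order types lexicographically.

\begin{Lem}\label{lattice}
Let $L$ be a positive definite even lattice of $\ell$-type $(a_1,\dots,a_n)$. There is a decomposition $L=L_0\oplus\Z x_0$ with the following properties, where $y$ is as in Lemma \ref{schwartz}.

(1) The level of $L$ has $\ell$-adic order $-\ord_\ell Q(y)$.

(2) Let $z\in L\otimes\Q_\ell$. If $L_0\otimes\Z_\ell+\Z_\ell z$ is integral of rank $n$ and its type is not smaller than that of $L$, then $z\in L\otimes\Z_\ell$.

(3) Let $\ell$ be odd. Then $L\otimes\Z_{(\ell)}$ has an orthogonal basis $e_1,\dots,e_n$ with $\ord_\ell Q(e_i)=a_i$ and $e_1,\dots,e_{n-1}\in L_0$. If $\xi>0$ and the type of $T(\mu,\xi)$ is not smaller than that of $L$, then $\mu\in L_0\otimes\Z_{(\ell)}$ and $\ord_\ell\xi\ge a_n$.
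\end{Lem}
\begin{proof}
Write $L\otimes\Z_{(\ell)}=B_1\perp\dots\perp B_s$, where $B_i$ is $\ell^{b_i}$-modular and $b_1\le\dots\le b_s$. Each block has rank one, or else $\ell=2$ and it has rank two with $Q(B_i)\subset2^{b_i}\Z_{(2)}$. If some block with $b_i=b_s$ has rank one, we put it last.

If $B_s$ has rank one, let $V_0$ be the span of the other blocks. Otherwise choose a basis $e,e'$ of $B_s$ with $\ord_2Q(e)=\ord_2(e,e')=b_s$, and let $V_0$ be spanned by $e$ and the other blocks. Put $L_0=L\cap V_0$. Then $-\ord_\ell Q(y)$ equals $b_s+\ord_\ell2$ in the first case and $b_s$ in the second. Comparing with the dual blocks gives (1).

For (2) and (3), let $L'=L_0\otimes\Z_\ell+\Z_\ell z$ be the lattice in question. Suppose that $z$ is orthogonal to $B_1,\dots,B_{i-1}$. Over $\Z_\ell$ we then have $L'=B_1\perp\dots\perp B_{i-1}\perp L''$. All inner products on $L''$ are divisible by $\ell^{b_i}$, since otherwise $L'$ would have smaller type than $L$. If $i<s$, it follows that the projection of $z$ to $B_i\otimes\Q_\ell$ lies in $B_i\otimes\Z_\ell$, and we subtract it from $z$. In this way we reach $i=s$. If $B_s$ has rank one, then $\ord_\ell(z,z)\ge b_s$, which proves (2) and (3).

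If $B_s$ has rank two, write $z=\alpha e+\beta e'$. The determinant $\beta^2\det B_s$ of $L''$ is divisible by $2^{2b_s}$, so $\beta\in\Z_2$. If $\alpha\notin\Z_2$, then $\ord_2(z,z)=b_s+1+2\ord_2\alpha<b_s$, which is impossible.
\end{proof}

\subsection{The prime $p$ and the proof of Theorem \ref{Main3}}
\begin{Prop}\label{atp}
Let $G\in\CC_n$, and let $L\in\supp^+G$ have the smallest $p$-type $(a_1,\dots,a_n)$.

(1) If $n\equiv2k$ mod $2$, or if the coefficients of $G$ of rank $n-1$ vanish, then $\sum p^{a_i}\le2k$.

(2) If $G$ has thin components, then $w(L)\le k$.
\end{Prop}
\begin{proof}
(1) Choose $L_0$ and the $e_i$ by Lemma \ref{lattice} for $\ell=p$. Write $Q(e_i)=p^{a_i}u_i$, and let $T(\mu_0,\xi_0)$ be the matrix of $L$. By part (3) of that lemma, all components have their exponents in $p^{a_n}\Z_{(p)}$. Moreover $h_\mu$ is constant for $\mu\notin L_0\otimes\Z_{(p)}$. This constant is zero, by Lemma \ref{genuine} in the first case and by hypothesis in the second.

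Put $L_1=\bigoplus_{i<n}\Z e_i$ and write $\mu_0=\sum_{i<n} b_ie_i$, with $b_i\in\Z_{(p)}$. The characteristic function $\beta$ of $\mu_0+(L_0^*\cap L_1[1/p])$ has a period prime to $p$. For this $\beta$, the series in (C2) equals
\[
h_{\mu_0}\sum_{\mu\in\mu_0+L_1}q^{Q(\mu)}=h_{\mu_0}\prod_{i<n}\vartheta_{u_i,b_i}^{\,p^{a_i}}.
\]
By Proposition \ref{filt} (1),
\[
h_{\mu_0}\in\K_\kappa,\qquad\kappa=k-\frac12\sum_{i<n}p^{a_i}.
\]
The series $h_{\mu_0}$ is nonconstant. So Proposition \ref{filt} (2) and (3) give $\kappa\ge p^{a_n}/2$.

(2) By Lemma \ref{schwartz} we have $n\equiv2k$ mod $2$, so the above applies. Let $f$ be as in that lemma, and put $\nu=\nu_L$. At $p$, the vector $\mu_0$ is a period of $f$. Hence (W1) gives
\[
f(\mu_0+xe_n)=x^\nu\alpha_0(x)\qquad(x\in\Z_{(p)}^\times),
\]
where $\alpha_0$ is locally constant with compact support on $\A_f^p$.

Twist $h_{\mu_0}$ by a small neighbourhood of $\xi_0$ at finitely many primes different from $p$, so that only the square class of $\xi_0$ survives. We get $h'\in\K_\kappa$, whose exponents have the form $Q(e_n)x^2$ with $x\in\Z_{(p)}$ and include $\xi_0$. Its terms with $x\in\Z_{(p)}^\times$ agree with those of a series
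\[
h''=\sum_{x\in\Z_{(p)}}\alpha(x)x^\nu q^{Q(e_n)x^2}\ne0
\]
as in Proposition \ref{filt} (5). Thus $\omega(h'')=p^{a_n}w(\nu)$, which is congruent to $\kappa$ mod $p-1$ by \eqref{wcong}.

Suppose that $\kappa<p^{a_n}w(\nu)$. Then $h''-h'$ also has filtration $p^{a_n}w(\nu)$. But its exponents lie in $p^{a_n+2}\Z_{(p)}$, so Proposition \ref{filt} (3) gives $w(\nu)\ge p^2/2$. This contradicts $w(\nu)<w(p-1)=p^2/2$. Hence $\kappa\ge p^{a_n}w(\nu)$, that is, $w(L)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Apply Proposition \ref{atp} (1) to $F$, using Lemma \ref{members}. If $\Theta^{[j+1]}(F)\equiv0$, then $T$ has rank at most $j$ mod $p$, so $a_i\ge1$ for $i>j$.
\end{proof}

\subsection{The primes different from $p$}
\begin{Prop}\label{key}
Let $G\in\CC_n$ have thin components. If $\supp^+G$ is not empty, it contains an admissible matrix.
\end{Prop}
\begin{proof}
By Proposition \ref{atp} there is $L\in\supp^+G$ with $w(L)\le k$. Put $V=L\otimes\Q$, and fix $\ell\ne p$. Among the lattices in $V$ which belong to $\supp^+G$ and agree with $L$ away from $\ell$, choose one of smallest $\ell$-type, and call it $L$ again. This changes neither $w(L)$, nor $c_L$, nor the level at other primes. We claim that
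\begin{equation}\label{local}
\ord_\ell(N_Lc_L^2)\le\ord_\ell N.
\end{equation}

Choose $L_0,x_0,y$ by Lemma \ref{lattice}, and then $f$ by Lemma \ref{schwartz}. For $z\in V\otimes\Q_\ell$, let $\tilde z$ be the adelic vector which is $z$ at $\ell$ and $x_0$ elsewhere. Put $f_\ell(z)=f(\tilde z)$.

Suppose that $f_\ell(z)\ne0$ and $z\notin V_0\otimes\Q_\ell$. Let $L'$ be the lattice which is $L_0\otimes\Z_\ell+\Z_\ell z$ at $\ell$ and agrees with $L$ elsewhere. Then $L'=L_0\oplus\Z x'$ for some $x'\in V$, and $\tilde z\in\widehat\Z^\times x'+\widehat L_0$. By (W1) and periodicity, $f(x')\ne0$. So $L'\in\supp^+G$. The choice of $L$ and Lemma \ref{lattice} (2) give $z\in L\otimes\Z_\ell$. Since $f_\ell$ is locally constant, its whole support lies in $L\otimes\Z_\ell$.

As $f_\ell$ is $L_0$-periodic, we can write
\[
f_\ell(z)=1_{L\otimes\Z_\ell}(z)\,g((y,z)),\qquad g(m)=\sum_{t\in\Q_\ell/\Z_\ell}g_t\,{\bf e}(tm),
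\]
where the sum is finite. By (W1), $g(u)=\psi_V(u)g(1)$ for $u\in\Z_\ell^\times$, and $g(1)=f(x_0)\ne0$. Put $s=\ord_\ell c_L$. If $s\ge1$, then $g$ is not periodic mod $\ell^{s-1}$. So in every case there is $t\in\Q_\ell^\times$ with $g_t\ne0$ and $\ord_\ell t\le-s$; here the zero class is represented by $t=1$.

The vector $y$ is primitive in $L^*$, so different classes $t$ contribute to different cosets of $L^*\otimes\Z_\ell$ in the Fourier transform of $f_\ell$. This transform is therefore nonzero at one of $\pm ty$. By (W2), $Nt^2Q(y)\in\Z_\ell$. With Lemma \ref{lattice} (1), this proves \eqref{local}.

Carry out this step at each prime dividing the original $N_Lc_L$. We obtain $L\in\supp^+G$ with $N_Lc_L^2\mid N$ and $w(L)\le k$. The condition on automorphisms follows from \eqref{sign} and $\psi_L(-1)=\varepsilon(-1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{Main1} and \ref{Main2}}
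\begin{Prop}\label{span}
Let $G\in\CC_n$ have thin components. Then there are $b_S\in\F$, indexed by the admissible classes of rank $n$, such that $G$ and $\sum b_S\theta_S^*$ agree on $\Lambda_n^+$. If $b_S\ne0$, the square class of $\det S$ occurs in $\supp^+G$.
\end{Prop}
\begin{proof}
The coefficient of $\theta_S^*$ at $S$ is $1$. Its coefficient at an inequivalent $S'\in\Lambda_n^+$ vanishes unless $\det S'/\det S$ is a square greater than $1$. So there are unique $b_S$ such that $G'=G-\sum b_S\theta_S^*$ vanishes at all admissible matrices of rank $n$. This triangular system splits according to the square class of the determinant, which gives the last assertion. By Lemma \ref{members}, $G'$ lies in $\CC_n$, and it has thin components. Proposition \ref{key} shows that $\supp^+G'$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
(1) One direction is Proposition \ref{span}. The other is clear, since there are finitely many admissible classes.

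(2) For $S$ of rank at most $r_0$, the order of $\Aut(S)$ is prime to $p$, because an integral matrix of order $p$ has size at least $p-1$. We use descending induction on $r\le r_0$. Suppose that we have subtracted from $F$ a combination of the stated series of rank greater than $r$, and that the remainder $G$ has no terms of rank greater than $r$. All these series satisfy \eqref{sign}. We must remove the terms of rank $r$. For $r=n$ this is done by (1).

Let $r<n$, and put $G_m=\Phi^{n-m}G$, where $\Phi$ is the Siegel operator. The series $\theta_{S,\psi}$ with $\psi_S\ne1$ have no singular terms. So Lemma \ref{members} gives $G_m\in\CC_m$ for $1\le m\le r+1$.

Let $T_0\in\supp^+G_r$. The components of $G_{r+1}$ of index $T_0$ are constants, and $h_0\ne0$. Lemma \ref{genuine} shows that $r\equiv2k$ mod $2$. Then $\varphi_{T_0}=\varphi_f$ for some $f\in\Sch(V_0)$ with $f(0)\ne0$, and (W1) forces $\psi_{T_0}=1$.

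If $r=0$, this says that the empty matrix is admissible with trivial character, and we are done. If $r\ge1$, it determines $\chi_{T_0}$, and hence the square class of $\det T_0$. So $G_r$ has thin components. By Proposition \ref{span}, it agrees on $\Lambda_r^+$ with a sum $\sum b_S\theta_S^*$ in which all $\psi_S$ are trivial. Every matrix of rank $r$ is equivalent to one of the form $\diag(T,0)$ with $T\in\Lambda_r^+$. Hence subtracting $\sum b_S|\Aut(S)|^{-1}\theta_S^{(n)}$ from $G$ removes all terms of rank $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
If $F$ had thin components, it would be mod $p$ distinguished by Proposition \ref{span}. So some component $h_\mu\in M(\frac12)$ is not thin. Now use Proposition \ref{density} and $\det2T(\mu,\xi)=2\xi\det2T_0$.
\end{proof}

\section{Examples}\label{Ex}
\subsection{Level one}
For $N=1$, an admissible matrix $S$ of rank $n$ has $p$-power determinant $\det 2S$, and $n$ is even. Moreover $(-1)^{n/2}\det2S\equiv1$ mod $4$, and $\det2S=1$ requires $8\mid n$. We obtain the following.

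\begin{Cor}
Let $8\nmid n$, and let $F$ be a form of level one, degree $n$ and weight $k$ which is mod $p$ distinguished but not mod $p$ singular. Then $n$ is even,
\[
\Theta^{[n]}(F)\equiv0\bmod p,\qquad p\le2k-n+1,
\]
and $p\equiv3$ mod $4$ if $n\equiv2$ mod $4$.
\end{Cor}
Thus for even $n$ with $8\nmid n$ and $p>2k-n+1$, the conclusion of Theorem \ref{Main2} holds for every level one cusp form which is nonzero mod $p$.

\subsection{Degree two}
Let $n=2$, $N=1$ and $p\ge5$. If $p\equiv1$ mod $4$, the only mod $p$ distinguished forms are the constants. In particular, the forms of filtration $(3p+1)/2$ listed for such primes in \cite[Table 3]{BKT} are not congruent to combinations of binary theta series, and Theorem \ref{Main2} applies to them.

If $p\equiv3$ mod $4$, an admissible matrix of rank $2$ has the form $p^aS_0$, where $S_0$ is primitive of discriminant $-p^b$ with $b$ odd. The condition on the weight is
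\[
p^a\Big(\frac12+p^bw(\nu)\Big)\le k,\qquad\nu\equiv k-\frac{p+1}2\bmod{p-1}.
\]
For $a=0$, $b=1$ and $\nu=0,1$, the left side is $(p+1)/2$ and $(3p+1)/2$. These are the weights $12$ and $35$ for $p=23$, and $16$ and $47$ for $p=31$, of the examples explained in \cite{BKN}.

\subsection{Sharpness of the bounds}\label{sharp}
Let $p>n+1$ and $0\le a_1\le\dots\le a_n$. The form
\[
F=(\theta^{(n)})^{p^{a_1}+\dots+p^{a_n}}
\]
has level $4$ and weight $k=\frac12\sum p^{a_i}$. It is congruent to $\theta_S^{(n)}$ with $S=\diag(p^{a_1},\dots,p^{a_n})$, and $S\in\supp^+F$. So the bound in Theorem \ref{Main3} is attained for every $p$-type, and here $w(S)=k$ with $\nu_S=0$.

Next let $p\ge n+3$, and let $2S$ be even unimodular of rank $n$. Write $\nu=2j+i\le p-2$ with $i\in\{0,1\}$. If $i=1$, assume that $S$ has no automorphism of determinant $-1$. The series $\sum_X(\det X)^iq^{S[X]}$ has level one and weight $\frac n2+i$. By \cite{BN}, applying $\Theta^{[n]}$ to a level one form gives the reduction of a level one form whose weight is larger by $p+1$. Hence $\sum_X(\det X)^\nu q^{S[X]}$ is congruent to a level one form of weight
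\[
k=\frac n2+i+j(p+1)=\frac{n-1}2+w(\nu).
\]
Thus $w(S)=k$ occurs for every value of $\nu_S$.

\end{document}
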